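# Free boundary regularity for optimal partitions with a distance constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal partitions for Dirichlet eigenvalues whose cells must stay at distance at least $r>0$ from each other. Soave, Tavares and Zilio posed two open problems: the validity of the free boundary condition without a smoothness assumption, and the regularity of the free boundary. We prove the free boundary condition in every dimension $n$. In the plane, the free boundary is smooth outside a finite set. In higher dimensions, it is smooth outside its points of density zero and a set of dimension at most $n-\frac43$. These results hold for every $r$ in convex domains, and for small $r$ in smooth domains.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with an exterior tangent ball of radius $\rho>0$ at every boundary point. Fix $r>0$ and $m\ge2$. We may assume $\rho\le r$. Consider
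$$
\min\Big\{J\big(\lambda_1(\omega_1),\dots,\lambda_1(\omega_m)\big):\ \emptyset\neq\omega_i\subset\Omega\text{ open},\ \operatorname{dist}(\omega_i,\omega_j)\ge r\ \text{ for } i\ne j\Big\}.\tag{1}
$$
Here $J$ is $C^1$, has positive partial derivatives, and tends to $+\infty$ in each variable. The model case is $\sum_i\lambda_1(\omega_i)$. We assume that admissible partitions exist.

### Known results

For $r=0$ and the sum of eigenvalues, the interface is regular outside a set of dimension $n-2$ [CL, TT].

For $r>0$, Soave, Tavares, Terracini and Zilio [STTZ, Theorems 1.2–1.4] proved the following facts, which we use.

* Minimizers exist.
* Their nonnegative first eigenfunctions $u_i$, extended by zero, are Lipschitz. We may therefore take $\omega_i=\{u_i>0\}$, and we always do.
* Every point of $\partial\omega_i\cap\Omega$ is at distance exactly $r$ from another cell.

They also derived a free boundary condition, *assuming* that the boundary is smooth and that its curvatures stay strictly below the bound given by the exterior ball.

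Soave, Tavares and Zilio [STZ] proved Lipschitz bounds uniform in $r$, and noted that the cells have locally finite perimeter. They call the validity of the free boundary condition "a crucial open problem", and state that the regularity of the free boundary is open. I know of no later progress on either question, even for $n=2$.

A related nonvariational model was introduced by Caffarelli, Patrizi and Quitalo [CPQ]. For that model, $C^1$ results are known in the plane [CPQ], and in higher dimensions under a hypothesis on the angles at singular points [CT].

### New results

Fix any minimizer of (1), with eigenvalues $\lambda^{(i)}=\lambda_1(\omega_i)$. Normalize by $\int u_i^2=\partial_iJ(\lambda^{(1)},\dots,\lambda^{(m)})$. Put
$$u=\sum u_i,\qquad \omega=\bigcup\omega_i,\qquad F=\partial\omega\cap\Omega .$$
Two points on the boundaries of different cells are *partners* if their distance is $r$. Let $\mathcal P(A)$ be the set of partners of points of $A$. On $\partial\omega$ define
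$$
G(P)=\limsup_{\omega\ni z\to P}\frac{u(z)}{\operatorname{dist}(z,\partial\omega)},\qquad \mu=G^2\,\mathcal H^{n-1}|_{\partial\omega}.
$$
The function $G$ is bounded and upper semicontinuous. It equals $|\nabla u|$ where the boundary is smooth.

**Theorem 1 (free boundary condition).** *For every $i$ and every compact $A\subset\partial\omega_i\cap\Omega$,*
$$\mu(A)\le\mu(\mathcal P(A)).$$

Call $P\in F$ *regular* if it has a unique partner $Q$, this partner lies in $\Omega$, the boundary is $C^\infty$ near $P$ and $Q$, and $P'\mapsto P'+r\nu(P')$ is a diffeomorphism between boundary neighborhoods of $P$ and $Q$. Here $\nu$ is the outer normal. The set $\mathrm{Reg}$ of regular points is relatively open.

At a regular point, Theorem 1 applied on both sides of the gap gives the condition of [STTZ]:
$$
|\nabla u(P)|^2=|\nabla u(Q)|^2\prod_{l=1}^{n-1}\big(1+r\kappa_l(P)\big),\tag{2}
$$
where the $\kappa_l$ are the eigenvalues of $d\nu$.

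Let $Z$ be the set of points of $\partial\omega$ at which $\omega$ has Lebesgue density zero. Let
$$
\Omega_*=\Omega\setminus\{Q+r\nu:\ Q\in\partial\Omega,\ |\nu|=1,\ B_\rho(Q+\rho\nu)\cap\Omega=\emptyset\}.
$$
This removes only points that face $\partial\Omega$ across the exterior of $\Omega$. We have $\Omega_*=\Omega$ if $r\le2\rho$, and so for every $r$ if $\Omega$ is convex.

**Theorem 2 (all dimensions).**

1. *The set $(F\cap\Omega_*)\setminus(\mathrm{Reg}\cup Z)$ has Hausdorff dimension at most $n-\frac43$.*
2. *Every point of $F\cap\Omega_*$ with an interior tangent ball is regular. Hence regular points are dense in $F\cap\Omega_*$.*
3. *The set $Z$ is closed, and $u$ vanishes to infinite order on it.*

In particular, within $\Omega_*$, the boundary is smooth and (2) holds at $\mathcal H^{n-1}$-almost every point of the essential boundary.

**Theorem 3 (the plane).** *Let $n=2$ and $r<2\rho$. For instance, let $\Omega$ be convex and $r$ arbitrary. Then $\overline F\setminus\mathrm{Reg}$ is finite. Near each of its points, $\overline F$ consists of at most four arcs, each $C^1$ up to that point.*

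For $n\ge3$, I do not bound the size of $Z$, and I do not know whether $n-\frac43$ can be lowered to $n-2$.

### Method and credits

The key idea of [CPQ] is to compare the mass of $\Delta u_i$ near a boundary point with the mass of the $\Delta u_j$ across the gap. It comes from the symmetry of their interaction kernel. Theorem 1 is a variational counterpart, proved by pushing one cell and truncating the other eigenfunctions.

Theorem 1 makes two facing boundaries into dual potentials of a transport problem. Existing regularity theory does not apply directly, because the densities $G^2$ depend on the unknown boundaries and are not known to be continuous or bounded below. We therefore control densities and potentials in the same iteration.

The use of sections goes back to Caffarelli and, for general costs, to De Philippis and Figalli [DF]. Section 4 adapts a volume argument of Mooney [M]. Chen, Li, Li, Liu and Wu [CLLLW] use the corresponding growth estimate for the quadratic cost with densities bounded above and below.

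Besides standard elliptic theory and convex geometry, we use three results.

**(T1)** [RW, Theorems 7.6, 7.17, 11.34]. A sequence of convex functions $W_k\ge0$ with $W_k(0)=0$ has a subsequence epi-converging to a lower semicontinuous convex function $W\ge 0$, possibly with infinite values, with $W(0)=0$. The conjugates $W_k^*$ then epi-converge to $W^*$. Both convergences are locally uniform in the interior of the domain of the limit.

**(T2)** (Pogorelov, Cheng–Yau; see [F].) An Alexandrov solution of $\det D^2W=\tau>0$ in a bounded convex domain, with constant boundary values, is smooth inside and has positive definite Hessian.

**(T3)** [DF, Theorems 4.3 and 5.3, as applied in their Section 3]. Let $U$ be a $c$-convex potential for a smooth cost $c=-\mathcal C(x,y)$. Suppose its transport map sends $f\mathbf 1_{\overline B_1}$ to $g\mathbf 1_K$, where $K$ is closed, $B_{1/3}\subset K\subset B_3$, and $f,g\in C^{0,\alpha}$. If
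$$\|f-1\|_\infty+\|g-1\|_\infty+\|\mathcal C-x\cdot y\|_{C^3(B_3\times B_3)}+\big\|U-\tfrac12|x|^2\big\|_{C^0(B_3)}$$
is small enough, then $U\in C^{2,\alpha}(B_{1/9})$.

From now on we rescale so that $r=1$, and write $d=n-1$. Near $\overline{\omega_i}$ we write $\lambda$ for $\lambda^{(i)}$.

## 2. The boundary of a cell

For $P\in\partial\omega_i$ let
$$N(P)=\{\nu\in S^{n-1}:B_\rho(P+\rho\nu)\cap\omega_i=\emptyset\}.$$
If $Q$ is a partner of $P$, then $Q-P\in N(P)$. If $P\in\partial\Omega$, the exterior ball of $\Omega$ gives an element of $N(P)$. So $N(P)\neq\emptyset$. The graph of $N$ is closed. We call $P$ *simple* if $N(P)$ has one element.

Let $K_i=\{w:\operatorname{dist}(w,\omega_i)\ge\rho\}$. Then $\operatorname{dist}(\cdot,K_i)>\rho$ in $\omega_i$, with equality on $\partial\omega_i$. Thus $\omega_i$ is a union of components of $\{\operatorname{dist}(\cdot,K_i)>\rho\}$. Near $P$, only the balls $\overline B_\rho(w)$ with $w\in K_i$ close to $P+\rho N(P)$ matter. There are two cases.

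**Graph points:** $0\notin\operatorname{conv}N(P)$. Choose coordinates with $\nu_n>0$ on $N(P)$. Taking the envelope of the relevant balls gives
$$\omega=\{z_n<-\phi(z')\}\quad\text{near }P,\qquad \phi\text{ Lipschitz and semiconvex}.$$
A point of this graph is simple exactly when $\phi$ is differentiable there. Hence the nonsimple graph points form a set of dimension at most $n-2$.

**Cusps:** $0\in\operatorname{conv}N(P)$. We have $(z-P)\cdot\nu\le|z-P|^2/2\rho$ for $z\in\omega_i$ and $\nu\in N(P)$. Using a vanishing convex combination, we get $|(z-P)\cdot\nu|\le C|z-P|^2$ on $\omega_i$ for some $\nu$. So $|\omega\cap B_s(P)|\le Cs^{n+1}$ for small $s$. The mean value inequality for the subsolution $u$ gives $\sup_{B_s(P)}u\le Cs\sup_{B_{2s}(P)}u$. Thus $u$ vanishes to infinite order at $P$.

Graph points have positive density and form a relatively open set. So $Z$ is the set of cusps, and Theorem 2(3) follows.

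**Lemma 4.** *Fix $\gamma\in(0,1)$ and $L>0$. There are $C,R_0>0$ with the following property. Let $P\in\partial\omega$, $|\nu|=1$, $\ell(z)=((P-z)\cdot\nu)_+$, and $0\le s<R\le R_0$. Suppose that, for $s<t\le R$,*
$$\{(z-P)\cdot\nu<-Lt^{1+\gamma}\}\subset\omega\subset\{(z-P)\cdot\nu<Lt^{1+\gamma}\}\quad\text{in }B_t(P).$$
*If $|u-a\ell|\le\varepsilon R$ in $B_R(P)$, then*
$$|u-a\ell|\le C(\varepsilon+R^\gamma)\,t\quad\text{in }B_t(P),\qquad s<t\le R.$$
*If $s=0$, then $u=a'\ell+o(|z-P|)$ for some $a'\geq 0$.*

*Proof.* Suppose $|u-a\ell|\le\varepsilon t$ in $B_t(P)$. Let $H=B_{t/2}(P)\cap\{\ell>0\}$. The translate $u(\cdot-2Lt^{1+\gamma}\nu)$ has bounded Laplacian in $H$ and differs from $u$ by at most $Ct^{1+\gamma}$. Also, $u\le Ct^{1+\gamma}$ in $B_{t/2}(P)\setminus H$.

By the maximum principle, $u-a\ell$ differs in $H$ by at most $Ct^{1+\gamma}$ from a harmonic function that is bounded by $\varepsilon t$ and vanishes on the flat side. Odd reflection gives $a_1$ with $|a_1-a|\le C\varepsilon$ and
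$$|u-a_1\ell|\le C\theta^2\varepsilon t+Ct^{1+\gamma}\quad\text{in }B_{\theta t}(P),\qquad\theta\le\tfrac14.$$
Fix $\theta$ with $C\theta\le\theta^\gamma/2$ and iterate. At scale $\theta^jR>s$, the normalized error and the change of slope are both at most $C\theta^{j\gamma}(\varepsilon+R^\gamma)$. Summing proves both claims. ∎

**Lemma 5.** *If $P$ is not simple, then $G(P)=0$. If $N(P)=\{\nu\}$ and $u=a\ell+o(|z-P|)$, then $G(P)=a$.*

*Proof.* At a nonsimple point, any limit of $u(P+sz)/s$ as $s\to0$ is nonnegative, Lipschitz and subharmonic. It is supported in a wedge of opening less than $\pi$, so it vanishes by Phragmén–Lindelöf. Thus the expansion holds with $a=0$.

In both cases $G(P)\ge a$ is clear. For the converse, fix $\varepsilon>0$ and then a small $R$. For $z\in\omega$ close to $P$, let $P'$ be a nearest boundary point. Let $\varrho$ be the distance to an exterior ball of radius $\rho$ at $P'$. In the simple case, the normal of this ball tends to $\nu$ as $z\to P$. So in both cases $u\le a\varrho+\varepsilon R$ on $\omega\cap\partial B_R(P')$. Set
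$$\Psi(w)=a\varrho+\frac\varepsilon R\Big(|w-P'|^2+(n+1)\varrho(R-\varrho)\Big).$$
Then $\Psi\ge u$ on $\partial(\omega\cap B_R(P'))$. Inside, $\Delta\Psi\le C-2\varepsilon/R\le\Delta u$ for small $R$. Hence $u(z)\le\Psi(z)$, and so $G(P)\le a+(n+1)\varepsilon$. ∎

Let $\sigma=\sum_i(\Delta u_i+\lambda^{(i)}u_i)$. This is a nonnegative measure on $\partial\omega$, and testing with a cutoff gives
$$\sigma(B_s(P))\le Cs^{n-2}\sup_{B_{2s}(P)}u\le Cs^{n-1}.\tag{3}$$

**Lemma 6.** *We have $\mu=G\sigma$. For $X\in C_c^\infty(\mathbb R^n\setminus Z;\mathbb R^n)$,*
$$\int(|\nabla u|^2-\lambda u^2)\operatorname{div}X-2\nabla u\cdot DX\,\nabla u=-\int X\cdot\nu\,d\mu.\tag{4}$$
*Moreover, $G>0$ at $\mathcal H^{d}$-almost every graph point.*

*Proof.* By Alexandrov's theorem, $\phi$ is twice differentiable almost everywhere. At such a point Lemmas 4 and 5 give $u=G(P)\ell+o(|z-P|)$, and Hopf's lemma gives $G(P)>0$. By interior estimates, $\nabla u(P-se_n)\to-G(P)\nu$ as $s\downarrow0$.

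Localize, integrate by parts in $\{z_n<-\phi-s\}$, and let $s\downarrow0$ by dominated convergence. Green's identity gives $\sigma=G\mathcal H^d$ on $\partial\omega\setminus Z$. The same argument for the tensor $(|\nabla u|^2-\lambda u^2)I-2\nabla u\otimes\nabla u$, which is divergence free in $\omega$, gives (4). Finally, $G=0$ on $Z$ by Lemma 5. ∎

The next lemma replaces continuity of the density. In a graph chart, write $P(x)=(x,-\phi(x))$ and $\mu_1(E)=\mu(P(E))$.

**Lemma 7.** *Suppose $\phi$ is differentiable at $x_0$ and*
$$|\nabla\phi(x)-\nabla\phi(x_0)|\le C|x-x_0|^{1/2}\quad\text{a.e. near }x_0.\tag{5}$$
*Then $f_0:=G(P(x_0))^2\sqrt{1+|\nabla\phi(x_0)|^2}>0$.*

*Suppose also that $x_k\to x_0$, $v_k\to\nabla\phi(x_0)$, $h_k\to0$, and*
$$|\nabla\phi(x)-v_k|\le C\big(|x-x_k|+h_k^{1/3}\big)^{1/2}\tag{6}$$
*a.e. in a fixed neighborhood of $x_0$. Let points $w_k$ and matrices $A_k$ satisfy $|w_k-x_k|+\|A_k\|\le Ch_k^{1/3}$ and $h_k\|A_k^{-1}\|\to0$. Then the measures*
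$$E\mapsto\frac{\mu_1(w_k+A_kE)}{f_0|\det A_k|}$$
*converge locally weakly to Lebesgue measure.*

*Proof.* Let $\nu_0$ be the normal at $P_0=P(x_0)$. By Lemmas 4 and 5, $u=a\ell+o(|z-P_0|)$ with $a=G(P_0)$.

To see that $a>0$, put $P_0=0$ and $s=-z\cdot\nu_0$. For large $C_1$, the set $\{s\ge C_1|z|^{3/2}\}\setminus\{0\}$ lies in $\omega$ near $0$. The function $s+4nC_1s^{3/2}-2C_1|z|^{3/2}$ is subharmonic there and nonpositive on the lateral boundary. A small multiple of it lies below the superharmonic function $u$. Thus $a>0$.

Take any cubes $I_k\subset\mathbb R^d$ of side $h_k$ with centers $x_k'=x_k+O(h_k^{1/3})$. For $t\ge h_k$, (6) gives $|\nabla\phi-v_k|\le Ct^{1/6}$ on $B_t(x_k')$. Apply Lemma 4 at $P(x_k')$, with $\gamma=1/6$, $s=h_k$, and normal parallel to $(v_k,1)$. Let first $k\to\infty$ and then $R\to0$. The expansion at $P_0$ shows that
$$u(P(x'_k)+h_kz)/h_k\to a\,(-z\cdot\nu_0)_+\quad\text{locally uniformly}.$$

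By interior estimates, the gradients converge boundedly almost everywhere. The normals of the rescaled boundaries tend to $\nu_0$. So (4) shows that the rescalings of $\mu$ converge to $a^2\mathcal H^d|_{\nu_0^\perp}$. Hence $\mu_1(I_k)/|I_k|\to f_0$.

The cubes were arbitrary, so this convergence is uniform over cubes within distance $O(h_k^{1/3})$ of $x_k$. Tile $\mathbb R^d$ by cubes of side $h_k$. Their images under $A_k^{-1}$ have diameters tending to zero, and the conclusion follows. ∎

## 3. Proof of Theorem 1

The set $B=\mathcal P(A)$ is compact. Take a smooth $\zeta>0$ with $\zeta>G$ on $B$. By the definition of $G$, there is an open set $O'\supset B$ with
$$u\le\zeta\operatorname{dist}(\cdot,\partial\omega)\quad\text{in }O'.\tag{7}$$
By compactness, there are $t_0>0$ and a small open neighborhood $O\Subset\Omega$ of $A$ with the following property: every point of $\bigcup_{j\ne i}\omega_j$ within distance $1+t_0$ of $O$ lies in $O'$.

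Let $X\in C_c^\infty(O\setminus Z;\mathbb R^n)$ with $|X|\le1$. For small $t>0$ define
$$v_i=u_i\circ(\mathrm{id}+tX)^{-1},\qquad v_j=(u_j-t\zeta)_+\quad(j\ne i).$$

*The sets $\{v_l>0\}$ are admissible.* The cells with $j\neq i$ shrink. Only points $w\in\omega_i\cap O$ move, and they move by at most $t$. Suppose $v_j(z)>0$ and $|z-w|<1+t$ for such a $w$. Then $z\in O'$, so (7) gives $B_t(z)\subset\omega_j$. This contradicts $\operatorname{dist}(\omega_i,\omega_j)\ge1$.

*The change in energy.* Let $\mathcal E_l(v,w)=\int\nabla v\cdot\nabla w-\lambda^{(l)}vw$. A change of variables and (4) give
$$\mathcal E_i(v_i,v_i)=-t\int X\cdot\nu\,d\mu+o(t).$$
For $j\ne i$ we have $v_j\in H_0^1(\omega_j)$, so $\mathcal E_j(v_j,u_j)=0$. Therefore
$$\mathcal E_j(v_j,v_j)=\mathcal E_j(v_j,u_j-t\zeta)=t\int v_j(\Delta\zeta+\lambda^{(j)}\zeta)=t\int_{\partial\omega_j}\zeta\,d\sigma+o(t).$$

The new eigenvalues are at most $\lambda^{(l)}+\mathcal E_l(v_l,v_l)/\int v_l^2$, and $\int v_l^2\to\partial_lJ$. Minimality gives
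$$\int X\cdot\nu\,d\mu\le\int\zeta\,d\sigma.$$
The supremum of the left side over $X$ is $\mu(O\setminus Z)\ge\mu(A)$. Since $G\mathbf 1_B$ is upper semicontinuous, the infimum of the right side over $\zeta$ is $\int_BG\,d\sigma=\mu(B)$. ∎

## 4. A criterion for regularity

### Coordinates

Take a simple point of $F$. Choose coordinates in which it is $0$ and its partner is $e_n\in\partial\omega_j$. Near $0$ the boundary consists of the points $P(x)=(x,-\phi(x))$. All partners of $P(x)$ tend to $e_n$ as $x\to0$.

Fix a small $\varepsilon_0$ and set
$$b(z)=\sqrt{1-|z|^2}-1,\qquad\psi(y)=\max_{|x|\le\varepsilon_0}\big(b(x-y)-\phi(x)\big),\qquad Q(y)=(y,1+\psi(y)).$$
Then $\psi$ is Lipschitz near $0$, and $I\le-D^2b\le2I$ in the region used.

A point $(y,1+s)\in\overline{\omega_j}$ near $e_n$ satisfies $\phi(x)+s\ge b(x-y)$ for all $|x|\le\varepsilon_0$. Equality holds exactly when it is a partner of $P(x)$. So, for small $x$, every partner of $P(x)$ has the form $Q(y)$. Let $\Gamma$ be the set of these pairs $(x,y)$. Then
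$$\phi(x)+\psi(y)\ge b(x-y),\quad\text{with equality on }\Gamma.$$
In particular,
$$\nabla\phi(x)=\nabla b(x-y)\quad\text{if }(x,y)\in\Gamma\text{ and }\nabla\phi(x)\text{ exists}.\tag{8}$$

The measure $\mu_2(E)=\mu(Q(E))$ has bounded density. By Theorem 1,
$$\mu_1(E)\le\mu_2(\Gamma(E))\quad\text{for compact }E\text{ near }0.\tag{9}$$

For $\xi=(\bar x,\bar y)\in\Gamma$, put $z=\bar x-\bar y$ and
$$
\begin{aligned}
U_\xi(x)&=\phi(\bar x+x)+\psi(\bar y)-b(z+x),\\
V_\xi(y)&=\phi(\bar x)+\psi(\bar y+y)-b(z-y),\\
\mathcal C_\xi(x,y)&=b(z+x-y)-b(z+x)-b(z-y)+b(z).
\end{aligned}
$$
The functions $U_\xi,V_\xi$ are nonnegative and vanish at $0$. We have $U_\xi+V_\xi\ge\mathcal C_\xi$, with equality on $\Gamma_\xi=\Gamma-\xi$. We also call $x$ and $y$ partners when $(x,y)\in\Gamma_\xi$. With $M=-D^2b(z)$ and $\langle x,y\rangle=Mx\cdot y$,
$$|\mathcal C_\xi(x,y)-\langle x,y\rangle|\le C|x||y|(|x|+|y|)\le C(|x|^3+|y|^3).\tag{10}$$

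Fix $\Lambda\ge2$ such that $\Phi=\phi+\Lambda|x|^2$ is convex.

**Proposition 8.** *Let $x_0$ be small, with $P_0=P(x_0)$ simple and in $\Omega_*$. Suppose that, for some $\beta\in(0,\frac13)$,*
$$|\partial\Phi(B_s(x_0))|\le Cs^{d-\beta}\quad\text{for all small }s.\tag{11}$$
*Then $P_0$ is regular.*

*Proof of Theorem 2, given Proposition 8.* The Monge–Ampère measure $E\mapsto|\partial\Phi(E)|$ is locally finite. So, for each $\beta<\frac13$, (11) holds outside an $\mathcal H^{d-\beta}$-null set. Countably many charts cover the simple points of $F$, and nonsimple graph points have dimension at most $n-2$. This proves (1).

A point with an interior tangent ball is simple. At such a point $\Phi$ exceeds its tangent plane by at most $C|x-x_0|^2$, so $|\partial\Phi(B_s(x_0))|\le Cs^d$. These points are dense, since they include the boundary points nearest to points of $\omega$. This proves (2). Part (3) was proved in Section 2. ∎

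The proof of Proposition 8 occupies the rest of this section and Section 5. Let $Q_0=Q(y_0)$ be the partner of $P_0$, and let $\xi_0=(x_0,y_0)$. We omit the subscript when $\xi=\xi_0$. Put $p=2/(1-\beta)\in(2,3)$.

### Step 1: $V(y)\ge c|y|^p$ near $0$

Let $\widetilde\Phi(x)=\Phi(x_0+x)-\Phi(x_0)-\nabla\Phi(x_0)\cdot x$. By (8), $\widetilde\Phi\ge U+|x|^2$. So for small $h$ the convex set $S_h=\{\widetilde\Phi\le h\}$ lies in $\overline B_{\sqrt h}$.

Its polar satisfies $hS_h^\circ\subset\partial\widetilde\Phi(S_h)$. Indeed, for $v\in hS_h^\circ$ the function $\widetilde\Phi-v\cdot x$ has an interior minimum in $S_h$. Hence $|hS_h^\circ|\le Ch^{(d-\beta)/2}$.

We draw two consequences. First, $|S_h||S_h^\circ|\ge c(d)$. Second, $hS_h^\circ$ contains $B_{\sqrt h}$ and a point of norm $h/\operatorname{dist}(0,\partial S_h)$. These give, respectively,
$$|S_h|\ge ch^{(d+\beta)/2},\qquad S_h\supset B_{ch^{1-1/p}}.\tag{12}$$
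Thus $U(x)\le C|x|^{p/(p-1)}$. Insert $x=\varepsilon|y|^{p-2}y$, with $\varepsilon$ small, in $V(y)\ge\mathcal C(x,y)-U(x)$. By (10), this proves the claim.

For partners, $c|y|^p\le V(y)\le C|x||y|$. So
$$|y|\le C|x|^{1/2}\quad\text{on }\Gamma_{\xi_0}\text{ near }0.\tag{13}$$
By (8), condition (5) holds. Lemma 7 therefore applies with $x_k=x_0$ and $v_k=\nabla\phi(x_0)$.

### Step 2: $U(x)\ge c|x|^p$ near $0$

Take a small $x_1\ne0$ and set
$$h=\max\{U(x_1),|x_1|^3\},\qquad S=\operatorname{conv}(S_h\cup\{x_1\})\subset\overline B_{h^{1/3}}.$$
By (10) and Step 1, $|\mathcal C(x,y)-\langle x,y\rangle|\le Ch+\frac12V(y)$ for $x\in S$ and small $y$. Since $U\le h$ on $S_h\cup\{x_1\}$,
$$\langle x',y\rangle\le2V(y)+Ch\tag{14}$$
for $x'$ in that set. By linearity, (14) holds for all $x'\in S$.

Let $x\in\frac18S$ have partner $y$. Applying (14) to $8x$ gives
$$V(y)\le\mathcal C(x,y)\le\langle x,y\rangle+Ch+\tfrac12V(y)\le\tfrac34V(y)+Ch.$$
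Thus $V(y)\le Ch$ and $\langle x,y\rangle\ge-Ch$. It follows that $\langle x'-x,y\rangle\le Ch$ for all $x'\in S$.

Let $w+E$ be the John ellipsoid of $\frac18S$, with $E$ centered at $0$. The last inequality shows that all partners of $w+\frac12E$ lie in $ChM^{-1}E^\circ$. By (12), the axes of $E$ are at least $ch^{2/3}$. For small $h$, Lemma 7 and (9) therefore give
$$c|E|\le\mu_1(x_0+w+\tfrac12E)\le Ch^d/|E|.$$
So $|S|\le Ch^{d/2}$.

On the other hand, $S\supset\frac12S_h+[0,\frac12x_1]$, and the projection of $S_h$ onto $x_1^\perp$ has measure at least $|S_h|/(2\sqrt h)$. Hence $|S|\ge c|x_1|h^{(d+\beta-1)/2}$. Comparing the two bounds gives
$$|x_1|^p\le C\max\{U(x_1),|x_1|^3\}.$$
Since $p<3$, the claim follows.

### Step 3: $Q_0$ is simple and lies in $\Omega$

If $Q_0$ were a cusp, then (3) and the infinite-order vanishing of $u$ would give $\mu(B_s(Q_0))=O(s^N)$ for every $N$. But Lemma 7, (9) and (13) give $cs^d\le\mu(B_{C\sqrt s}(Q_0))$. So $Q_0$ is not a cusp.

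Suppose $\nu'\in N(Q_0)$ differs from $P_0-Q_0$. Since $Q_0$ is not a cusp, these two vectors are not parallel. By the definition of $V$,
$$Q(y_0+y)-Q_0=Ly+O(|y|^2+V(y)),\qquad Ly=\big(y,-\nabla b(x_0-y_0)\cdot y\big).$$
The range of $L$ is $(P_0-Q_0)^\perp$. Hence $Ly\cdot\nu'=\langle e,y\rangle$ for some $e\ne0$.

Let $y$ be a partner of $x=te$, with $t>0$ small. The point $Q(y_0+y)$ lies outside $B_\rho(Q_0+\rho\nu')$, so $\langle e,y\rangle\le C(|y|^2+V(y))$. By (10) and Steps 1 and 2,
$$0<U(x)+V(y)=\mathcal C(x,y)\le CtV(y)+C(|x|^3+|y|^3)=o\big(U(x)+V(y)\big)$$
as $t\to0$. This is impossible, so $N(Q_0)=\{P_0-Q_0\}$.

If $Q_0\in\partial\Omega$, the exterior ball of $\Omega$ at $Q_0$ would have normal $P_0-Q_0$. This contradicts $P_0\in\Omega_*$.

It follows that $\partial\omega_j$ is a graph near $Q_0$, and that each of its points has partners, all close to $P_0$. So it is the graph of $1+\psi$. **The situation is now symmetric in $x$ and $y$.** The reverse version of (9) holds near $y_0$. By Step 2, Lemma 7 applies to $\psi$ at $y_0$, with a constant $g_0>0$ in place of $f_0$.

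## 5. From growth at one point to smoothness

Fix $p<p_1<q<3$. Choose a small $\rho_1$ such that $U,V\ge2|\cdot|^{p_1}$ on $\overline B_{\rho_1}$. For $\xi\in\Gamma$ near $\xi_0$ let
$$D_\xi(t)=\max\big\{|x|:\ |x|\le\rho_1,\ \min(U_\xi(x),V_\xi(x))\le t\big\}.$$
Call $h\in(0,1)$ *good for $\xi$* if
$$D_\xi(h)\le h^{1/p_1}\qquad\text{and}\qquad D_\xi(t)\le t^{1/q}\ \text{ for all }t\ge h.$$
Any fixed $h$ is good for all $\xi$ close enough to $\xi_0$, because then $U_\xi,V_\xi\ge2|\cdot|^{p_1}-h$.

**Lemma 9.** *Let $\xi_k\to\xi_0$ and $h_k\to0$, with $h_k$ good for $\xi_k$. After passing to a subsequence, there is $\theta\in(0,\frac12]$ such that $\theta h_k$ is good for $\xi_k$ for all large $k$.*

*Proof.* **(a) Normalization.** Write $h=h_k$ and $\xi=\xi_k$. Goodness gives
$$|x|^q\le U_\xi(x)+h,\qquad|y|^q\le V_\xi(y)+h\qquad\text{on }\overline B_{\rho_1}.\tag{15}$$
For partners, $U_\xi(x)+V_\xi(y)\le C|x||y|$. Hence
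$$|y|\le C\big(h^{1/q}+|x|^{1/(q-1)}\big),\tag{16}$$
and symmetrically. By (8), condition (6) holds on both sides of the gap. Also, (16) shows that $K=\{U_\xi\le h\}\cap\overline B_{\rho_1}$ contains $B_{ch^{1-1/q}}$.

By John's lemma, choose $A_k$ with
$$A_k\overline B_1\subset\operatorname{conv}(K\cup-K)\subset A_k\overline B_{\sqrt d},$$
and set $A_k'=hM^{-1}A_k^{-T}$. Then $\langle A_kx,A_k'y\rangle=h\,x\cdot y$, and
$$\|A_k\|\le h^{1/p_1},\qquad\|A_k'\|\le Ch^{1/q},\qquad h\|A_k^{-1}\|+h\|A_k'^{-1}\|\to0.$$
Define
$$U_k(x)=\frac{U_\xi(A_kx)}h,\qquad V_k(y)=\frac{V_\xi(A_k'y)}h,\qquad\mathcal C_k(x,y)=\frac{\mathcal C_\xi(A_kx,A_k'y)}h$$
on $X_k=A_k^{-1}B_{h^{1/7}}$ and $Y_k=A_k'^{-1}B_{h^{1/7}}$. These domains exhaust $\mathbb R^d$. By (16), they contain all rescaled partners of any fixed compact set when $k$ is large.

Since $\|A_k\|+\|A_k'\|=o(h^{1/3})$, we have $\mathcal C_k\to x\cdot y$ in $C^\infty_{\rm loc}$. Moreover, (10) and (15) give the global bound
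$$|\mathcal C_k-x\cdot y|\le\eta_k(U_k+V_k+1)\quad\text{on }X_k\times Y_k,\qquad\eta_k\to0.\tag{17}$$

**(b) A convex limit.** Set
$$W_k(x)=\sup_{y\in Y_k}\big(x\cdot y-(1+\eta_k)V_k(y)\big).$$
This function is convex and nonnegative, with $W_k(0)=0$. By (17) and the definition,
$$W_k\le(1+\eta_k)U_k+\eta_k\ \text{ on }X_k,\qquad W_k^*\le(1+\eta_k)V_k\ \text{ on }Y_k.\tag{18}$$
Put $s_k=(1+\eta_k)/(1-\eta_k)$. For partners, (17) and (18) give, uniformly,
$$W_k(x)+W_k^*(y)\le s_k\,x\cdot y+o(1).\tag{19}$$

By (T1), we may assume that $W_k$ epi-converges to some $W$. Let $O$ and $O^*$ be the interiors of the domains of $W$ and $W^*$. Along a subsequence, the sets $\operatorname{conv}\{U_k\le1\}$ converge to a convex set that contains $0$ and spans $\mathbb R^d$. By (18), $W\le1$ on this set. So $O\ne\emptyset$.

Let $x_k\to x\in O$, with partners $y_k$. By (19), for every $x'$,
$$W_k(x')\ge W_k(x_k)+(x'-s_kx_k)\cdot y_k-o(1).$$
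So $(y_k)$ is bounded and its cluster points lie in $\partial W(x)$. Furthermore,
$$U_k(x_k)+V_k(y_k)=x_k\cdot y_k+o(1)\le W_k(x_k)+W_k^*(y_k)+o(1).$$
Together with (18), this shows that $U_k\to W$ locally uniformly in $O$. The symmetric statements hold in $O^*$.

In particular, $\{W<1\}\cap O\subset\overline B_{\sqrt d}$. By convexity, $\{W<1\}\subset\overline B_{\sqrt d}$. Thus $W$ grows at least linearly, and $0\in O^*$.

**(c) The limit equation.** Let $\tau_k=f_0|\det A_k|/(g_0|\det A_k'|)$. Apply (9) to a compact neighborhood of a compact set $E\subset O$. Pass to the limit using Lemma 7 and (b), and then shrink the neighborhood. Doing the same on the other side gives, for sets of positive measure,
$$(\limsup\tau_k)|E|\le|\partial W(E)|,\qquad(\limsup\tau_k^{-1})|E'|\le|\partial W^*(E')|,\tag{20}$$
where $E'\subset O^*$ is compact. So we may assume $\tau_k\to\tau\in(0,\infty)$.

Almost every point of $\partial W(E)$ lies in $O^*$ and is a differentiability point of $W^*$. At such a point $\nabla W^*\in E$. Applying the second inequality to compact sets of these points gives $|\partial W(E)|\le\tau|E|$. Hence
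$$\det D^2W=\tau\quad\text{in }O,\text{ in the Alexandrov sense}.$$

We claim that $\{W=0\}\subset O$. Otherwise take $z\in\{W=0\}\setminus O$, and let $e$ be an outer normal to the domain of $W$ at $z$. The function
$$W^*(y)-z\cdot y=\sup_x\big((x-z)\cdot y-W(x)\big)$$
is nonnegative and is nonincreasing in the direction $e$. Since $0\in O^*$, it is bounded on $B_{2\varepsilon}+\mathbb R_+e$ for some $\varepsilon>0$. So $\partial W^*$ is bounded on $\overline B_\varepsilon+\mathbb R_+e$. This set has infinite volume, which contradicts (20).

By lower semicontinuity, $\{W\le t\}\Subset O$ for small $t$. By (T2), $W$ is smooth and uniformly convex near $0$. So is $W^*$.

**(d) Improvement.** Since $V_k\to W^*$ near $0$, the sets $\{V_k\le1\}$ contain a fixed ball. Thus $\|A_k'\|\le CD_\xi(h)\le Ch^{1/p_1}$.

For small fixed $\theta$ and large $k$, (18) and convexity give
$$\{U_k\le\theta\}\subset\{W_k\le2\theta\}\subset B_{C\sqrt\theta},\qquad\{V_k\le\theta\}\subset\{W_k^*\le2\theta\}\subset B_{C\sqrt\theta},$$
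with $C$ independent of $\theta$. Since $p_1>2$, we can fix $\theta$ so small that
$$D_\xi(\theta h)\le C\sqrt\theta\,h^{1/p_1}\le(\theta h)^{1/p_1}.$$
For $\theta h\le t\le h$ and large $k$, we also have $D_\xi(t)\le h^{1/p_1}\le(\theta h)^{1/q}\le t^{1/q}$. So $\theta h$ is good. ∎

### End of the proof of Proposition 8

**$C^{1,1/2}$ regularity.** Arguing by contradiction, Lemma 9 yields $h_0>0$ and a neighborhood of $\xi_0$ in $\Gamma$ with this property: if $h\le h_0$ is good for a point $\xi$ of the neighborhood, then some $h'\le h/2$ is good for $\xi$. Shrink the neighborhood so that $h_0$ is good throughout it.

Then (15) holds with $h=0$ at every $\xi$ in the neighborhood, and so does (16). Thus, near $\xi_0$, the set $\Gamma$ is the graph of a homeomorphism $T$ with $T,T^{-1}\in C^{0,1/2}$. By (8), $\phi,\psi\in C^{1,1/2}$.

By boundary Schauder estimates, $u$ is $C^{1,1/2}$ up to both boundaries. So $\mu_1$ and $\mu_2$ have $C^{0,1/2}$ densities $f$ and $g$, with $f(x_0)=f_0>0$ and $g(y_0)=g_0>0$. Inequality (9) and its reverse show that $T$ sends $f\,dx$ to $g\,dy$.

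**$C^{2,1/2}$ regularity.** If $d=1$, use $T'=f/g\circ T$. In general, run the proof of Lemma 9 with $\xi_k=\xi_0$. Let $L=D^2W(0)^{-1/2}$, and replace $A_k,A_k',h_k$ by $sA_kL,\ sA_k'L^{-1},\ s^2h_k$. Take $s$ small and then $k$ large.

On any fixed ball, the rescaled potentials are then arbitrarily close to $\frac12|\cdot|^2$, and the map is arbitrarily close to the identity. The function $\mathcal C_k$ is arbitrarily $C^3$-close to $x\cdot y$. Since $\tau_k(\det L)^2\to1$, both densities are arbitrarily close to $1$ after division by a common constant. By a degree argument, the image of $\overline B_1$ contains $B_{1/3}$. Now (T3) gives $\phi\in C^{2,1/2}$ near $x_0$. By symmetry, $\psi\in C^{2,1/2}$ near $y_0$.

**Smoothness.** Differentiating (8) gives
$$\det\big(D^2\phi-D^2b(x-T)\big)=\det\big(-D^2b(x-T)\big)\frac{f}{g\circ T},\qquad x-T=(\nabla b)^{-1}(\nabla\phi).$$
The matrix on the left is nonnegative and has positive determinant, so the equation is elliptic.

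Suppose $\phi,\psi\in C^{l,1/2}$ with $l\ge2$. Then $u\in C^{l,1/2}$ up to the boundary, so $f,g,T\in C^{l-1,1/2}$. Schauder estimates for difference quotients give $\phi\in C^{l+1,1/2}$, and likewise for $\psi$. So both graphs are smooth and $T$ is a diffeomorphism. ∎

## 6. Proof of Theorem 3

Here $n=2$ and $\rho>\frac12$, so $\Omega_*=\Omega$.

**Step 1: branches.** We claim that, near any $P\in\partial\omega_i$, the set $\partial\omega_i\setminus\{P\}$ consists of two or four arcs. Along each arc, $N$ converges to a single vector $\nu\in N(P)$, and the arc is a Lipschitz graph over a half-interval of $\nu^\perp$. We call these arcs *branches*. Different branches differ in their limiting normal or in their direction.

At a graph point, this holds because the subdifferential of a semiconvex function of one variable has one-sided limits.

Let $P=0$ be a cusp, and let $e_1$ be a limiting direction of $\omega_i$ at $0$. Then $\nu_1\le0$ on $N(0)$. Since $0\in\operatorname{conv}N(0)$, it follows that $\pm e_2\in N(0)$. So $\omega_i\subset\{|z_2|<Cz_1^2\}$ near $0$.

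Consider the side $z_1>0$. The other side is empty or is treated in the same way. If $P'\to0$ on this side and $\nu'\in N(P')$, then $-P'\cdot\nu'\le|P'|^2/2\rho$. So each limit of $\nu'$ also has $\nu_1\ge0$, and hence equals $\pm e_2$.

Let $g_\pm$ be the envelopes of the balls $\overline B_\rho(w)$ with $w\in K_i$ near $\pm\rho e_2$. For small $\varepsilon$, the part of $\omega_i$ under consideration is a union of components of
$$\{0<z_1<\varepsilon,\ g_-(z_1)<z_2<g_+(z_1)\}.$$
A component that does not reach $z_1=\varepsilon$ would be a small component of $\omega_i$. This is impossible, because every component of $\omega_i$ has first eigenvalue $\lambda^{(i)}$. So there is exactly one component, lying over all of $(0,\varepsilon)$. It is bounded by two branches, with limiting normals $\pm e_2$. This proves the claim.

**Step 2: pairing.** Let $\alpha$ be a branch at $P\in\overline F$ on which points of $F$ accumulate at $P$. Choose coordinates so that $P=0$, the limiting normal is $e_2$, and $\alpha$ is a graph over $x>0$. Partners of points of $\alpha$ converge to $Q=e_2$, which is therefore a partner of $P$.

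Points of $\alpha\cap\partial\Omega$ cannot accumulate at $P$. Otherwise $B_\rho(\rho e_2)$ would be disjoint from $\Omega$, although it contains $Q\in\overline\Omega$. So we may shorten $\alpha$ to get $\alpha\subset F$.

As in Section 4, partners of points of $\alpha\cup\{P\}$ near $Q$ are determined by their abscissa $y$. Two pairs $(x,y)$ and $(x',y')$ satisfy
$$b(x-y)+b(x'-y')\ge b(x-y')+b(x'-y).$$
By strict concavity of $b$, this gives $(x-x')(y-y')\ge0$.

Suppose $0\le x<x'$ share a partner. Then the whole open arc between them has only this partner. That contradicts Theorem 1, since $\mu$ has no atoms and is positive on arcs by Lemma 6. In particular, $x>0$ implies $y>0$.

So the partners of $\alpha$ lie on the unique branch $\alpha'$ at $Q$ with direction $e_1$ and limiting normal $-e_2$. The same arguments apply to $\alpha'$. Hence partnership is an increasing bijection, and so a homeomorphism, between initial parts of $\alpha\cup\{P\}$ and $\alpha'\cup\{Q\}$. The normal is the difference of partners, so it is continuous. Both branches are therefore $C^1$ up to their endpoints.

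**Step 3: regularity.** Fix $P_0\in\alpha$, with partner $Q_0\in\alpha'$, and fix a small $\varepsilon>0$. Let $Q'\in\alpha'$ be near $Q_0$, and let $s$ be small. Since $\alpha'$ is $C^1$, comparison in an interior sector of opening $\pi/(1+\varepsilon)$ gives
$$\sup_{B_{s/2}(Q')}u\ge cs^{1+\varepsilon},$$
uniformly in $Q'$.

Let $\mathcal G$ be the Green function of $B=B_s(Q')$. Write
$$u=H-\int\mathcal G\,d\sigma+\lambda\int\mathcal G\,u,\qquad H\ge0\text{ harmonic}.$$
The point $z=Q'+\frac s2\nu(Q')$ has $u(z)=0$ and is at distance $s/2$ from $\partial\omega$. Thus $H(z)\le C\sigma(B)$. Harnack's inequality gives $\sup_{B_{s/2}(Q')}u\le C\sigma(B)+Cs^2$. Hence $\sigma(B)\ge cs^{1+\varepsilon}$. By Cauchy–Schwarz, $\mu(B)\ge cs^{1+2\varepsilon}$.

Apply Theorem 1 to the arc of $\alpha'$ between $Q_0$ and the partner $Q_1$ of a point $P_1$ near $P_0$. We obtain
$$|Q_1-Q_0|^{1+2\varepsilon}\le C|P_1-P_0|.$$
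So the normal is Hölder continuous at $P_0$ with exponent arbitrarily close to $1$. This gives (11), and $P_0$ is regular by Proposition 8.

Every point of $\overline F$ therefore has a punctured neighborhood in $\overline F$ consisting of regular points. Compactness of $\overline F$ finishes the proof. ∎

## 7. A consequence for the nonvariational model

Consider the system of [CPQ],
$$\Delta u_i^\varepsilon(x)=\varepsilon^{-2}u_i^\varepsilon(x)\sum_{j\ne i}\int_{B_1(x)}u_j^\varepsilon,$$
under their assumptions on the data.

**Corollary 10.** *For any subsequential limit as $\varepsilon\to0$, the conclusions of Theorem 2 hold in $\{\operatorname{dist}(\cdot,\partial\Omega)>2\}$.*

*Proof.* By [CPQ, Corollary 5.6 and Theorem 7.1], the limits are locally Lipschitz and harmonic where positive. Their supports are at distance at least $1$, and every free boundary point has a partner.

If $O+B_1\Subset\Omega$, Fubini's theorem gives, as in [CPQ],
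$$\int_O\Delta u_i^\varepsilon\le\sum_{j\ne i}\int_{O+B_1}\Delta u_j^\varepsilon.$$
Let $\varepsilon\to0$ and shrink $O$ to $A$. This gives $\sigma(A)\le\sigma(\mathcal P(A))$ for compact $A\subset\partial\omega_i$ at distance greater than $1$ from $\partial\Omega$.

Sections 2, 4 and 5 are local near a pair of partners and use only these properties. We apply them with $\sigma$ in place of $\mu$, so the densities involve $G$ in place of $G^2$. The upper bounds come from (3). In Lemma 7, convergence of the rescaled $\sigma$ follows directly from uniform convergence of the rescaled $u$. Nothing else changes. ∎
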